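\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{BL}{Statement BL}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bL}{\mathbf{L}}
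\newcommand{\0}{\mathbf{0}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\ga}{\boldsymbol{\gamma}}
\newcommand{\tet}{\boldsymbol{\theta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Rational points on nearly split complete intersections]
{Density of rational points on nearly split complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Manin--Peyre conjecture, with a power saving, for smooth
complete intersections in which two groups of variables interact through a
limited number of auxiliary forms. The number of variables required grows
quadratically with the degree, where Birch's theorem requires exponential
growth. The proof uses the Bombieri--Lang conjecture, of which a proof has
recently been announced.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
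\tableofcontents

\section{Introduction}

This paper concerns the number of rational points of bounded height on a
smooth complete intersection $X\subset\PP^{N-1}$, defined by integral forms
$f_1,\dots,f_R$ of degrees $d_1,\dots,d_R\geq 2$. Put $D=d_1+\dots+d_R$ and
assume that $N>D$. If $z\in X(\QQ)$ has primitive integer coordinates $\z$,
then $H(z)=|\z|^{N-D}$ is an anticanonical height, where $|\cdot|$ denotes
the sup-norm. For an open subset $U\subset X$ we write
\[
N(U,B)=\#\{z\in U(\QQ):H(z)\leq B\}.
\]
When $\dim X\geq 3$, the conjecture of Manin \cite{FMT} and Peyre \cite{Pey}
asks for an asymptotic formula $N(U,B)\sim cB$ with an explicit constant $c$.

For $R$ forms of degree $d$, Birch \cite{Birch} obtains such a formula once
$N$ is larger than about $R(R+1)(d-1)2^{d-1}$. His method has been extended to
unequal degrees by Browning and Heath-Brown \cite{BHB17}, and sharpened by
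Browning and Prendiville \cite{BP} and by Rydin Myerson \cite{RM}. All of
these bounds are exponential in $d$. Far fewer variables suffice for varieties
built out of pieces that can be analysed individually. The quadric bundle
$x_1y_1^2+\dots+x_4y_4^2=0$ of Browning and Heath-Brown \cite{BHB} is fibred
both into planes and into quadrics, and on each kind of fibre one can count
points. Diagonal equations reduce to exponential sums in one variable, as in
the recent work of Chow and Dietmann \cite{CD} and Zhao \cite{Zhao}.

We shall allow the pieces to be arbitrary non-singular forms of high degree,
in a number of variables for which no asymptotic formula on the individual
level sets is available. The following statement will take the place of such
a formula.

\begin{BL}
If $V$ is a positive-dimensional variety of general type over a number field
$K$, then $V(K)$ is not Zariski dense in $V$.
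\end{BL}

This is the weak form of the Bombieri--Lang conjecture. A proof was announced
in December 2026 in the preprint \cite{OAI}. We have not checked that work,
and so we carry Statement BL as an explicit hypothesis. It is used once, in
the proof of Lemma \ref{lem:bounded}.

We say that non-zero forms $g_1,\dots,g_r$ in $n\geq r$ variables are a
\emph{non-singular system} if their Jacobian matrix has rank $r$ at each
non-zero complex point where they all vanish. Write $\z=(\x,\y)$, where $\x$
has $n_1$ coordinates and $\y$ has $n_2$. We consider equations of the shape
\begin{equation}\label{eq:shape}
f_i(\x,\y)=F_i(\x)+G_i\big(L_1(\x),\dots,L_k(\x);\y\big),
\qquad 1\leq i\leq R.
\end{equation}
Here $k\geq 0$, the $F_i$ are integral forms of degree $d_i$, and the $L_j$ are
integral forms of any degrees $\ell_j\geq 1$. Each $G_i(\uu;\y)$ is an integral
polynomial which is homogeneous of degree $d_i$ when $u_j$ is given weight
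$\ell_j$. Our principal result is as follows.

\begin{theorem}\label{t:main}
Assume Statement BL. Let $X$ be a smooth complete intersection given by
\eqref{eq:shape}. Suppose that $F_1,\dots,F_R,L_1,\dots,L_k$ and
$G_1(\0;\y),\dots,G_R(\0;\y)$ are both non-singular systems, and that
\begin{equation}\label{eq:n}
n_1\geq\sum_{i=1}^R\frac{d_i(d_i+1)}{2}+\sum_{j=1}^k\frac{\ell_j(\ell_j+1)}{2},
\qquad n_2\geq D.
\end{equation}
Then there is a dense open subset $U\subset X$ for which
\[
N(U,B)=cB+O(B^{1-\delta}),\qquad \delta=\frac{1}{10(R+2)(N-D)},
\]
where $c$ is Peyre's constant. Moreover $X$ satisfies the Hasse principle and
weak approximation.
\end{theorem}

The simplest case is $R=1$ and $k=0$.

\begin{corollary}\label{c:split}
Assume Statement BL. Let $F$ and $G$ be any non-singular integral forms of
degree $d\geq 2$, in at least $d(d+1)/2$ and $d$ variables respectively. Then
the conclusions of Theorem \ref{t:main} hold for the hypersurface
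$F(\x)=G(\y)$.
\end{corollary}

For $d=4,5,10$ this needs $14$, $20$ and $65$ variables, while Birch's theorem
needs $49$, $129$ and $9217$. Split cubic forms were studied by Browning
\cite{Split}, whose concern was the existence of rational points.

Linear forms $L_j$ cost only one variable each in \eqref{eq:n}. The two
halves of the equation may therefore share any number of variables, and this
leads to families of nearly full dimension.

\begin{corollary}\label{c:full}
Assume Statement BL. Let $d\geq 2$ and $N\geq d(d+3)/2$. The space of forms of
degree $d$ in $N$ variables has a subspace $\mathcal{P}$, spanned by
monomials, with
\[
\dim\mathcal{P}\geq\Big(1-\frac{d^5}{2N^2}\Big)\binom{N+d-1}{d},
\]
such that the conclusions of Theorem \ref{t:main} hold for every integral form
in a dense open subset of $\mathcal{P}$.
\end{corollary}

Thus for $N=d^3$ one may prescribe generically all but a proportion $1/(2d)$
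of the coefficients. We do not reach all smooth hypersurfaces in polynomially
many variables. Any form can be written as in \eqref{eq:shape}, by taking the
$L_j$ to be its coefficients as a polynomial in $\y$, but for a general form
$k$ is then exponential in $d$. Nor does the proof describe $U$ explicitly.

The argument turns an upper bound into an asymptotic formula. Statement BL
shows that, off a proper closed subset, no fibre of a non-singular polynomial
map contains many more integer points than expected. Applied to $F$ and $G$,
this bounds the mean squares of their exponential sums with the right
exponent. That just fails to deal with the minor arcs, and there is no third
factor from which to extract a saving. We therefore apply the upper bound to
all the Taylor coefficients of $t\mapsto F(\x+t\h)$ at once, for a fixed
direction $\h$. Their degrees add up to $d(d+1)/2$. The polynomial
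$F(\x+t\h)$ can then be compared with one whose coefficients vary freely, and
averaging over $t$ saves a power in the mean square itself.

Several of the ingredients are borrowed. Uniform bounds were first deduced
from Lang's conjectures by Caporaso, Harris and Mazur \cite{CHM}. Our Lemma
\ref{lem:bounded} is a variant of the higher-dimensional results of Abramovich
and Voloch \cite{AV} and Abramovich \cite{Abr}. McKinnon \cite{McK} derived
bounds of Batyrev--Manin type from Vojta's conjecture. The use of shifts along
a line goes back to Vinogradov, and second moments over the coefficients of a
polynomial are central in the work of Skorobogatov and Sofos \cite{SS} and of
Browning, Sofos and Ter\"av\"ainen \cite{BST}.

The upper bounds occupy \S\ref{s:upper}, and the mean value estimate is
proved in \S\ref{s:lines}. We run the circle method in \S\ref{s:combine}, and
in \S\ref{s:constant} we identify the constant and deduce the corollaries.
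We write $e(t)=e^{2\pi it}$ and $\TT=\RR/\ZZ$. Implied constants may depend on
the forms, on $\ve$, and on the boxes and moduli fixed below.

\section{Upper bounds}\label{s:upper}

The purpose of this section is to prove the following estimate.

\begin{lemma}\label{lem:upper}
Assume Statement BL. Give $x_1,\dots,x_n$ weight $1$ and give $u_1,\dots,u_k$
positive integer weights. Let $g_1,\dots,g_r\in\ZZ[\uu,\x]$ be weighted
homogeneous of degrees $e_1,\dots,e_r\geq 1$. Suppose that the $g_i(\0;\x)$ are
a non-singular system and that
\[
a=n-(e_1+\dots+e_r)\geq 0.
\]
Then for each $\ve>0$ there is a proper closed subset
$Z\subset\Af^{k+n}_\QQ$, stable under the weighted scaling, such that
\[
\#\{\x\in\ZZ^n:|\x|\leq P,\ \mathbf{g}(\uu;\x)=\m,\ (\uu,\x)\notin Z\}
\ll P^{a+\ve},
\]
uniformly for $P\geq 1$, $\uu\in\ZZ^k$ and $\m\in\ZZ^r$.
\end{lemma}

\subsection{Reduction to fibre powers}

Varieties are integral and, unless we say otherwise, defined over $\QQ$.
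A \emph{family} is a dominant morphism of varieties $V\to T$. Its
\emph{members} are the irreducible components of its geometric generic fibre.
A family $W\to S$ is \emph{subordinate} to $V\to T$ if we are given compatible
dominant morphisms $W\to V$ and $S\to T$, the first of which is injective on
every geometric fibre of $W\to S$. This relation is transitive. We call
$W\to S$ \emph{regular} if $W$ and $S$ are affine, and the morphism is smooth
and surjective with geometrically irreducible fibres of positive dimension.
The fibre powers $W^s_S$ of a regular family are again varieties.

Let $\lambda:V(\QQ)\to[1,\infty]$ be any function, which we call the
\emph{size}. It pulls back to each subordinate family. The size of a point on a
fibre power is the largest of the sizes of its components.

\begin{lemma}\label{lem:reduce}
Let $V\to T$ be a family with a size function, and let $b\geq 0$. Suppose that
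for every regular subordinate family $W\to S$ there are $s\geq 1$ and a proper
closed subset $Y\subset W_S^s$ with the following property: each fibre of
$W_S^s$ over $S(\QQ)$ has $O(P^{sb})$ rational points of size at most $P$
outside $Y$. Then there is a proper closed subset of $V$ outside which each
fibre over $T(\QQ)$ has $O(P^b)$ rational points of size at most $P$. In both
statements the constants are independent of the fibre and of $P\geq 1$.
\end{lemma}

\begin{proof}
We prove the conclusion for every subordinate family $W\to S$, by induction on
the relative dimension. We are free to replace $W$ by a dense open subset. In
relative dimension zero this makes the fibres finite of bounded size.

In positive relative dimension, let $S'$ be a variety whose function field is
the algebraic closure of $\QQ(S)$ in $\QQ(W)$. After shrinking, $W\to S'$ is
regular and $S'\to S$ is quasi-finite. We may therefore assume that $W\to S$ is
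regular. Take $s$ and $Y$ from the hypothesis, and let $\Psi\neq 0$ be a regular
function on $W^s_S$ that vanishes on $Y$. There is a finite-dimensional space
$\Lambda\subset\QQ[W]$ such that $\Psi$ is a sum of products
$\psi_1(w_1)\cdots\psi_s(w_s)$ with $\psi_j\in\Lambda$. On shrinking $S$ we may
assume that $\Psi$ does not vanish identically on any fibre.

Let $W'\subset W\times\Lambda$ be the locally closed set of pairs $(w,\psi)$ for
which $\psi$ vanishes at $w$, but not on the whole fibre through $w$. The fibres
of $W'\to S\times\Lambda$ have smaller dimension than those of $W\to S$.
Consider a subvariety of $W'$ that dominates $W$. Over the closure of its image
in $S\times\Lambda$ it is a subordinate family, so by induction the bound
$O(P^b)$ holds on a dense open subset of it. By Noetherian induction, $W'$ is a
finite union of pieces, each of which either satisfies this bound or fails to
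dominate $W$. Let $Z\subset W$ be the closure of the images of the pieces of the
second kind.

Now let $t\in S(\QQ)$, and let $\mathcal{A}$ be a finite set of rational points of
$W_t\setminus Z$ of size at most $P$. By construction, any $\psi\in\Lambda$ that
is non-zero on $W_t$ has at most $A\ll P^b$ zeros in $\mathcal{A}$. We claim that
$\Psi$ has at most $sA(\#\mathcal{A})^{s-1}$ zeros in $\mathcal{A}^s$. To see this,
write
\[
\Psi=\sum_j\psi_j(w_1)\Psi_j(w_2,\dots,w_s)
\]
on $W_t^s$, with the $\psi_j$ linearly independent on $W_t$ and $\Psi_1\neq 0$.
If $\Psi_1(w_2,\dots,w_s)\neq 0$ there are at most $A$ choices for $w_1$, and
the claim follows by induction on $s$. Hence
\[
(\#\mathcal{A})^s\ll P^{sb}+P^b(\#\mathcal{A})^{s-1},
\]
which gives $\#\mathcal{A}\ll P^b$.
\end{proof}

\subsection{Families of general type}

We need the familiar fact that positivity of the canonical class is inherited
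by a subvariety through a generic point. We include the logarithmic case.

\begin{lemma}\label{lem:inherit}
Let $V$ be a smooth projective variety over an algebraically closed field of
characteristic zero, and let $\Delta$ be a simple normal crossings divisor on
$V$, possibly zero. Let $\mathcal{Y}\to S$ be a family over the same field. Let
$\phi:\mathcal{Y}\dashrightarrow V$ be a dominant map which is generically finite
on a member. Let $Y$ be a smooth projective model of this member, on which
$\phi$ is a morphism and $\Delta_Y=\phi^{-1}(\Delta)_{\mathrm{red}}$ has simple
normal crossings. Then
\[
K_Y+\Delta_Y-\phi^*(K_V+\Delta)
\]
is linearly equivalent to an effective divisor. In particular, if $V$ is of
general type then so is $Y$.
\end{lemma}

\begin{proof}
After a generically finite base change we can spread out the model $Y$. Thus
we may assume that $\mathcal{Y}\to S$ is smooth and projective, that $\phi$ is a
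morphism, and that $\Delta_{\mathcal Y}=\phi^{-1}(\Delta)_{\mathrm{red}}$ has
relative normal crossings. We may also take $S$ to be smooth with trivial
cotangent bundle. Put $p=\dim V$ and $q=\dim Y$. Logarithmic forms pull back to
logarithmic forms, so there are maps
\[
\phi^*\mathcal{O}(K_V+\Delta)\longrightarrow
\Omega^p_{\mathcal Y}(\log\Delta_{\mathcal Y})\longrightarrow
\Omega^q_{\mathcal{Y}/S}(\log\Delta_{\mathcal Y})\otimes\Omega_S^{p-q}.
\]
At a general point the differential of $\phi$ is surjective, and it is
injective on the tangent space to the fibre. The composite is therefore
non-zero. Projecting to a summand of the trivial bundle $\Omega_S^{p-q}$ gives
the first assertion.

For the second, take $\Delta=0$ and write $lK_V\sim A+E$, with $l\geq 1$, $A$
ample and $E$ effective. Since $\phi$ is dominant, $\phi(Y)$ is not contained in
$E$. Since $\phi^*A$ is big, so is $K_Y$.
\end{proof}

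We regard a point as being of general type.

\begin{lemma}\label{lem:bounded}
Assume Statement BL, and let $V\to T$ be a family whose members are of general
type. Then there is a proper closed subset of $V$ outside which each fibre over
$T(\QQ)$ has $O(1)$ rational points.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:reduce} with $\lambda=1$ and $b=0$. It is enough to show
that, for each regular subordinate family $W\to S$, the rational points are not
dense on some fibre power. This is clear if $S$ is not geometrically
irreducible, since $S(\QQ)$ is then not dense.

Otherwise we use the theorem of Abramovich \cite[Thm.~0.1]{Abr}. This states
that a smooth projective family of positive-dimensional varieties of general
type, over an irreducible base, has a fibre power which admits a dominant
rational map to a positive-dimensional variety of general type. By Lemma
\ref{lem:inherit} the generic fibre of $W\to S$ is of general type, so the
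theorem applies to a birational model of the family. After spreading out and
specialising, the map and its target are defined over a number field. Statement
BL now gives the required non-density.
\end{proof}

\subsection{Proof of Lemma \ref{lem:upper}}

We apply Lemma \ref{lem:reduce}, with $b=a+\ve$, to the map
\[
\Af^{k+n}\to\Af^{k+r},\qquad(\uu,\x)\mapsto(\uu,\mathbf{g}(\uu;\x)).
\]
It is dominant, because the fibre over the origin has dimension $n-r$. We let
the size of $(\uu,\x)$ be $\max\{1,|\x|\}$ if $\x\in\ZZ^n$, and $\infty$
otherwise. There is nothing to prove if $n=r$, so we assume that $n>r$.

The generic fibre is smooth. The part of $g_i$ of degree $e_i$ in $\x$ is
$g_i(\0;\x)$, and these forms are a non-singular system. Thus the closure $V$ of
the geometric generic fibre in $\PP^n$ is a smooth complete intersection, which
meets the hyperplane at infinity in a smooth divisor $\Delta$. Adjunction gives
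$K_V+\Delta\sim-a\Delta$.

Let $W\to S$ be a regular subordinate family. Choose a model $Y$ of its member as
in Lemma \ref{lem:inherit}, and let $\Theta$ be the pull-back of $\Delta$ to $Y$.
That lemma provides a non-zero section
\[
\omega\in H^0(Y,K_Y+\Theta_{\mathrm{red}}+a\Theta).
\]
Fix an integer $s\geq 2/\ve$. The affine coordinates $\x_1,\dots,\x_s$ of the
factors define a rational map $Y^s\dashrightarrow\PP^{ns}$, which is birational
onto its image. Resolve it by a birational morphism $Y'\to Y^s$, with $Y'$ smooth
and projective, in such a way that the pull-back $\Theta'$ of the hyperplane at
infinity has normal crossings support. Let $\Theta_j$ be the pull-back to $Y'$ of
$\Theta$ from the $j$th factor. The multiplicity of $\Theta'$ along a prime
divisor is the largest order of pole of a coordinate there, and so
$\Theta'=\max_j\Theta_j$. The product of the $s$ copies of $\omega$ is therefore a
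non-zero section of
\[
K_{Y'}+\Theta'_{\mathrm{red}}+a(\Theta_1+\dots+\Theta_s).
\]
It follows that $K_{Y'}+(as+1)\Theta'\sim E$, for some effective divisor $E$.

Polynomials $\Gamma(\x_1,\dots,\x_s)$ of degree at most $as+2$ cut out a base
point free subsystem of $|(as+2)\Theta'|$. By Bertini's theorem there is a dense
open set of such polynomials with the following properties: $\Gamma$ is
non-constant on $Y'$, its divisor is smooth, and no component of this divisor
lies in $E$ or in the locus where $Y'\to\PP^{ns}$ fails to be an immersion.
Integral polynomials are Zariski dense, so we may fix one in this open set. Then
$\Gamma-c$ also lies in the open set, for $c$ transcendental over the field of
definition of $Y'$. Each component $C$ of the divisor of $\Gamma-c$ has
\[
K_C\sim(E+\Theta')|_C,
\]
which is big. In other words, the members of the family
$W^s_S\to S\times\Af^1$ defined by $\Gamma$ are of general type.

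By Lemma \ref{lem:bounded}, its fibres have $O(1)$ rational points outside a
proper closed subset. On points of size at most $P$ the polynomial $\Gamma$ takes
$O(P^{as+2})$ values, and $as+2\leq sb$. This verifies the hypothesis of Lemma
\ref{lem:reduce}, and we obtain a closed set $Z$ for which the required bound
holds.

It remains to make $Z$ stable under scaling. For $j\in\NN$, let $Z_j$ be the
inverse image of $Z$ under scaling by $j$. This scaling takes fibres to fibres
and integer points to integer points, so the bound holds with $Z_j$ in place of
$Z$. The intersection of all the $Z_j$ equals a finite intersection, and hence
the bound holds for it too. It is stable under $\NN$, which is Zariski dense in
the multiplicative group. This completes the proof.

\section{A mean value estimate using lines}\label{s:lines}

From now on the hypotheses of Theorem \ref{t:main} are in force. In this section
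we write $n=n_1$ and $r=R+k$. We denote the forms $F_1,\dots,F_R,L_1,\dots,L_k$
by $A_1,\dots,A_r$ and their degrees by $e_1,\dots,e_r$. Put
\[
E=\sum_{i=1}^re_i,\qquad\sigma=\sum_{i=1}^r\frac{e_i(e_i+1)}{2},
\]
so that $n\geq\sigma$. Fix a box $\mathcal{B}_1\subset\RR^n$ with sides parallel to
the axes, a modulus $M\in\NN$ and a vector $\bb_1\in\ZZ^n$.

For $1\leq Q\leq P$ let $\mathfrak{M}(Q)$ be the set of $\al\in\TT^R$ such that
\[
|\alpha_i-a_i/q|\leq QP^{-d_i}\qquad(1\leq i\leq R)
\]
for some $q\leq Q$ and $\ba\in\ZZ^R$ with $\gcd(q,\ba)=1$. Let $\mathfrak{m}(Q)$ be
its complement. We shall establish the following bound.

\begin{lemma}\label{lem:mean}
For each $\ve>0$ there is a proper closed cone $Z_1\subset\Af^n_\QQ$, independent
of $\mathcal{B}_1$, $M$ and $\bb_1$, with the following property. Let
\[
\mathcal{X}=\{\x\in P\mathcal{B}_1\cap\ZZ^n:\x\equiv\bb_1\bmod M,\ \x\notin Z_1\}.
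\]
Then for $1\leq Q\leq P$ we have
\[
\int_{\mathfrak{m}(Q)}\int_{\TT^k}\Big|\sum_{\x\in\mathcal{X}}
e\big(\al\cdot\mathbf{F}(\x)+\ga\cdot\bL(\x)\big)\Big|^2\d\ga\d\al
\ll P^{2n-E+\ve}Q^{-1/2}.
\]
\end{lemma}

\subsection{The choice of direction}

Write
\[
A_i(\x+t\h)=\sum_{j=0}^{e_i-1}A_{ij}(\x;\h)t^j+A_i(\h)t^{e_i}.
\]
Thus $A_{ij}$ has degree $e_i-j$ in $\x$, and these degrees add up to $\sigma$.

\begin{lemma}\label{lem:direction}
For all $\h$ in a dense open subset of $\Af^n$, the forms $A_{ij}(\x;\h)$ with
$1\leq i\leq r$ and $0\leq j<e_i$ are a non-singular system in $\x$.
\end{lemma}

\begin{proof}
Let $I$ be the set of complex pairs $(\x,\h)$ with $\x\neq\0$ at which all the
$A_{ij}$ vanish, and at which their Jacobian with respect to $\x$ has rank less
than $E$. Suppose that $I$ dominates the space of vectors $\h$. By generic
smoothness there is a point $(\x,\h)$ at which the tangent space of $I$ projects
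onto this space. Put
\[
\mathcal{M}=\bigoplus_{i=1}^r\mathbb{C}[t]/(t^{e_i}).
\]
The Jacobian with respect to $\x$ is the map $J:\mathbb{C}^n\to\mathcal{M}$ given by
\[
J(\mathbf{v})=\big(\mathbf{v}\cdot\nabla A_i(\x+t\h)\big)_{i\leq r}.
\]
A tangent vector $(\mathbf{v},\mathbf{w})$ to $I$ satisfies
$J(\mathbf{v})+tJ(\mathbf{w})=0$. Since every $\mathbf{w}$ occurs, the image of $J$ is a
$\mathbb{C}[t]$-submodule of $\mathcal{M}$. It maps onto $\mathcal{M}/t\mathcal{M}$,
because $\x$ is a non-trivial zero of the non-singular system $A_1,\dots,A_r$.
By Nakayama's lemma $J$ is surjective, contrary to the definition of $I$.

The rank condition therefore holds for general $\h$. As there are $E\leq n$ forms,
it also implies that none of them vanishes identically.
\end{proof}

\subsection{Proof of Lemma \ref{lem:mean}}

Fix $\h\in\ZZ^n$ as in Lemma \ref{lem:direction}. Let $Z_1$ be the cone that Lemma
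\ref{lem:upper} attaches to the forms $A_{ij}(\x;\h)$, with no parameters $\uu$.
Replacing $\h$ by $M\h$ only multiplies these forms by constants. We may therefore
assume that $M\mid\h$, without changing $Z_1$.

We write $\p_0=(p_{i0})$ for a value of $(A_{i0})$, and $\p=(p_{ij})$ for a value
of the remaining $A_{ij}$. On $\mathcal{X}$ we have $|p_{ij}|\leq CP^{e_i-j}$, for a
constant $C\geq 1$. Sums over $\p$ will run over this range, which contains
$O(P^{\sigma-E})$ vectors. Let $\nu(\p_0,\p)$ be the number of $\x\in\mathcal{X}$ at
which the given values are taken. Then
\begin{equation}\label{eq:nu}
\nu(\p_0,\p)\ll P^{n-\sigma+\ve},\qquad
\sum_{\p_0,\p}\nu(\p_0,\p)^2\ll P^{2n-\sigma+\ve}.
\end{equation}
For such an $\x$ we have $\mathbf{A}(\x+t\h)=\p_0+\p(t)$, where $\p(t)$ has
coordinates
\[
\sum_{j=1}^{e_i-1}p_{ij}t^j+A_i(\h)t^{e_i}.
\]

Put $T=\lceil PQ^{-1/2}\rceil$. For integers $0\leq t<T$ and
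$\tet=(\al,\ga)\in\TT^r$ we define
\[
\rho_t(\m)=\#\{\x\in\mathcal{X}:\mathbf{A}(\x+t\h)=\m\},\qquad
S_t(\tet)=\sum_{\m\in\ZZ^r}\rho_t(\m)e(\tet\cdot\m).
\]
The sum in the lemma is $S_0$. We first replace it by the average
$\bar S=T^{-1}\sum_tS_t$. Since $\m$ and $\p$ determine $\p_0$, it follows from
\eqref{eq:nu} that $\rho_t(\m)\ll P^{n-E+\ve}$. The sets $\mathcal{X}$ and
$\mathcal{X}+t\h$ differ in $O(TP^{n-1})$ points, since $Z_1$ contains $O(P^{n-1})$
integer points of the box. Hence $\sum_\m|\rho_t(\m)-\rho_0(\m)|\ll TP^{n-1}$.
Parseval's identity and the triangle inequality now give
\begin{equation}\label{eq:shift}
\int_{\TT^r}|S_0-\bar S|^2\d\tet\ll P^{n-E+\ve}\,TP^{n-1}\ll P^{2n-E+\ve}Q^{-1/2}.
\end{equation}

Next, Cauchy's inequality shows that
\begin{equation}\label{eq:cauchy}
|\bar S(\tet)|^2\leq K(\tet)\sum_{\p}
\Big|\sum_{\p_0}\nu(\p_0,\p)e(\tet\cdot\p_0)\Big|^2,
\end{equation}
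where
\[
K(\tet)=\sum_{\p}\Big|\frac1T\sum_{0\leq t<T}e(\tet\cdot\p(t))\Big|^2 .
\]
We claim that
\begin{equation}\label{eq:K}
K(\tet)\ll P^{\sigma-E}Q^{-1/2}\qquad\text{for $\al\in\mathfrak{m}(Q)$.}
\end{equation}
Granting this, we integrate the second factor in \eqref{eq:cauchy} over the whole
of $\TT^r$. By \eqref{eq:nu}, the integral of $|\bar S|^2$ over
$\mathfrak{m}(Q)\times\TT^k$ is then $O(P^{2n-E+\ve}Q^{-1/2})$. Together with
\eqref{eq:shift}, this proves the lemma.

To prove \eqref{eq:K}, we note that $p_{i1}$ is one of the coordinates of $\p$ for
each $i\leq R$, since $d_i\geq 2$. Let
\[
\varphi(u)=4\Big(\frac{\sin(\pi u/4)}{\pi u/4}\Big)^2.
\]
This function is non-negative, it is at least $1$ on $[-1,1]$, and its Fourier
transform is supported in $[-\frac14,\frac14]$. For $i\leq R$ we insert the weight
$\varphi(p_{i1}/(CP^{d_i-1}))$ and let $p_{i1}$ run over $\ZZ$. We then expand the
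square and apply Poisson summation to these $R$ variables, summing trivially over
the others. This yields
\[
K(\tet)\ll\frac{P^{\sigma-E}}{T}\,
\#\big\{0\leq l<T:\|l\alpha_i\|\leq\tfrac14P^{1-d_i}\text{ for }i\leq R\big\}.
\]
Suppose that $l$ and $l'$ are positive integers counted here, and let $c_i,c_i'$
be the integers nearest to $l\alpha_i,l'\alpha_i$. Since $l,l'<P$ we have
\[
|c_il'-c_i'l|\leq\frac{l+l'}{4P}<1.
\]
Thus all the vectors $\mathbf{c}/l$ are equal to a single $\ba/q$ with
$\gcd(q,\ba)=1$. Each $l$ is then a multiple of $q$, and it satisfies
$l|\alpha_i-a_i/q|\leq P^{1-d_i}$ for all $i$. If $\al\in\mathfrak{m}(Q)$, then either
$q>Q$ or $|\alpha_i-a_i/q|>QP^{-d_i}$ for some $i$. In both cases there are at most
$P/Q$ positive values of $l$. Since $(1+P/Q)/T\ll Q^{-1/2}$, the claim follows.

\section{Combining the two groups of variables}\label{s:combine}

Let $\mathcal{B}=\mathcal{B}_1\times\mathcal{B}_2\subset\RR^{n_1}\times\RR^{n_2}$ be a
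box of positive volume. Let $M\in\NN$ and $\bb=(\bb_1,\bb_2)\in\ZZ^N$. We put
\[
C(q,\ba)=\frac{1}{(qM)^N}\sum_{\substack{\z\bmod qM\\ \z\equiv\bb\bmod M}}
e\Big(\frac{\ba\cdot\f(\z)}{q}\Big),\qquad
I(\bxi)=\int_{\mathcal{B}}e(\bxi\cdot\f(\z))\d\z,
\]
and
\[
\mathfrak{S}=\sum_{q=1}^\infty\ \sum_{\substack{\ba\bmod q\\ \gcd(q,\ba)=1}}C(q,\ba),
\qquad\mathfrak{J}=\int_{\RR^R}I(\bxi)\d\bxi.
\]

\begin{theorem}\label{t:affine}
The series $\mathfrak{S}$ and the integral $\mathfrak{J}$ converge absolutely. There
is a proper closed cone $Z\subset\Af^N_\QQ$, independent of $\mathcal{B}$, $M$ and
$\bb$, such that the number of $\z\in P\mathcal{B}\cap\ZZ^N$ with
\[
\f(\z)=\0,\qquad\z\equiv\bb\bmod M,\qquad\z\notin Z
\]
is
\[
\mathfrak{S}\mathfrak{J}P^{N-D}+O\big(P^{N-D-1/(10R+20)}\big)
\]
for all $P\geq 1$.
\end{theorem}

\subsection{The minor arcs}

We fix $\ve=1/(40R+80)$. Let $Z_1$ be as in Lemma \ref{lem:mean}, and let
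$Z_2\subset\Af^{k+n_2}$ be the set that Lemma \ref{lem:upper} attaches to
$G_1,\dots,G_R$. Define
\[
Z=\{\0\}\cup\{(\x,\y):\x\in Z_1\text{ or }(\bL(\x),\y)\in Z_2\}.
\]
This is a closed cone. It is a proper subset, since the map $\bL$ is dominant.
The quantity in Theorem \ref{t:affine} is $\int_{\TT^R}S(\al)\d\al$, where
\[
S(\al)=\sum_{\substack{\z\in P\mathcal{B}\cap\ZZ^N,\ \z\notin Z\\
\z\equiv\bb\bmod M}}e(\al\cdot\f(\z)).
\]

\begin{lemma}\label{lem:minor}
For $1\leq Q\leq P$ we have
\[
\int_{\mathfrak{m}(Q)}|S(\al)|\d\al\ll P^{N-D+\ve}Q^{-1/4}.
\]
\end{lemma}

\begin{proof}
We sort the terms according to the value $\uu=\bL(\x)$, for which there are
$O(P^{E-D})$ possibilities. Then $S(\al)=\sum_\uu S_1(\al;\uu)S_2(\al;\uu)$, where
\[
S_1(\al;\uu)=\sum_{\substack{\x\in\mathcal{X}\\ \bL(\x)=\uu}}e(\al\cdot\mathbf{F}(\x))
\]
and
\[
S_2(\al;\uu)=\sum_{\substack{\y\in P\mathcal{B}_2\cap\ZZ^{n_2},\ (\uu,\y)\notin Z_2\\
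\y\equiv\bb_2\bmod M}}e(\al\cdot\mathbf{G}(\uu;\y)).
\]
Lemma \ref{lem:mean}, together with Parseval's identity in $\ga$, shows that
\[
\sum_\uu\int_{\mathfrak{m}(Q)}|S_1(\al;\uu)|^2\d\al\ll P^{2n_1-E+\ve}Q^{-1/2}.
\]
The integral of $|S_2(\al;\uu)|^2$ over $\TT^R$ counts pairs $\y,\y'$ with
$\mathbf{G}(\uu;\y)=\mathbf{G}(\uu;\y')$. Lemma \ref{lem:upper} is uniform in $\uu$,
and so
\[
\sum_\uu\int_{\TT^R}|S_2(\al;\uu)|^2\d\al\ll P^{E-D}P^{2n_2-D+\ve}.
\]
The lemma follows from Cauchy's inequality.
\end{proof}

\subsection{The major arcs}

Let $Q\geq 2$ and $P=Q^{2R+4}$. Then $P^\ve=Q^{1/20}$, and the boxes that make up
$\mathfrak{M}(Q)$ are disjoint. Suppose that $\alpha_i=a_i/q+\xi_iP^{-d_i}$, with
$q\leq Q$ and $|\bxi|\leq Q$. Restoring the terms with $\z\in Z$ changes $S(\al)$
by $O(P^{N-1})$. We divide the resulting sum into residue classes modulo $qM$ and
compare each part with an integral. This gives
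\[
S(\al)=P^NC(q,\ba)I(\bxi)+O(P^{N-1}Q^2).
\]
The measure of $\mathfrak{M}(Q)$ is $O(Q^{2R+1}P^{-D})$, so the error term contributes
$O(P^{N-D}Q^{-1})$ to the integral over any subset of $\mathfrak{M}(Q)$.

The convergence of $\mathfrak{S}$ and $\mathfrak{J}$ can now be read off from the
minor arc estimate. Put
\[
\mu(Q)=\sum_{q\leq Q}\ \sum_{\substack{\ba\bmod q\\ \gcd(q,\ba)=1}}|C(q,\ba)|
\int_{|\bxi|\leq Q}|I(\bxi)|\d\bxi.
\]
Lemma \ref{lem:minor} yields
\[
\mu(Q)-\mu(Q/2)=P^{D-N}\int_{\mathfrak{M}(Q)\setminus\mathfrak{M}(Q/2)}|S(\al)|\d\al
+O(Q^{-1})\ll Q^{-1/5}.
\]
The function $\mu$ does not depend on $P$, and this bound holds for every
$Q\geq 2$. Summing over dyadic ranges shows that $\mu(\infty)$ is finite, with
$\mu(\infty)-\mu(Q)\ll Q^{-1/5}$. The two factors of $\mu(Q)$ are positive and
non-decreasing, so $\mathfrak{S}$ and $\mathfrak{J}$ both converge absolutely.
Moreover
\[
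\int_{\mathfrak{M}(Q)}S(\al)\d\al=\mathfrak{S}\mathfrak{J}P^{N-D}+O(P^{N-D}Q^{-1/5}).
\]
By Lemma \ref{lem:minor}, the same error term absorbs the integral over
$\mathfrak{m}(Q)$. This proves Theorem \ref{t:affine}, the case of bounded $P$ being
trivial.

\section{The leading constant}\label{s:constant}

\subsection{Local densities}

Let $\widehat X\subset\Af^N\setminus\{\0\}$ be the punctured cone over $X$. It is
smooth, and it carries the Leray form $\omega=\mathrm{d}\z/\mathrm{d}\f$. Put
$\Omega_\infty=\mathcal{B}$ and $\Omega_p=\bb+M\ZZ_p^N$. By absolute convergence and
the Chinese remainder theorem, $\mathfrak{S}$ is an absolutely convergent product
$\prod_p\sigma_p$ of the usual local densities. We set $\sigma_\infty=\mathfrak{J}$.

\begin{lemma}\label{lem:local}
For every place $v$ we have
$\sigma_v=\int_{\widehat X(\QQ_v)\cap\Omega_v}|\omega|_v$.
\end{lemma}

\begin{proof}
Consider the image under $\f$ of Haar measure on $\Omega_v$. Its Fourier transform
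is integrable, by Theorem \ref{t:affine}. It therefore has a bounded continuous
density, whose value at $\0$ is $\sigma_v$. This applies in particular to the unit
box. By homogeneity, the region $|\z|_v\leq\eta$ then contributes $O(\eta^{N-D})$
to the density. Outside this region $\f$ is a submersion near its zero set. Hence
the remaining contribution at $\0$ is the integral of $|\omega|_v$, since at the
real place the faces of a box have measure zero in $\widehat X(\RR)$. We now let
$\eta$ tend to $0$.
\end{proof}

In particular $\mathfrak{S}\mathfrak{J}>0$ whenever $\widehat X(\QQ_v)$ meets the
interior of $\Omega_v$ for all $v$.

\subsection{Proof of Theorem \ref{t:main}}

If $X$ has no adelic point then $c=0$, and we may take $U=X$. Otherwise let $U$ be
the complement in $X$ of the projectivisation of $Z$. Given an adelic point and
finitely many places, we choose $\mathcal{B}$, $M$ and $\bb$ so that the
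corresponding $\Omega_v$ are small neighbourhoods of representatives of its
components. Theorem \ref{t:affine} then produces rational points of $U$ that
approximate it. Thus $U$ is non-empty, and both the Hasse principle and weak
approximation hold.

Now take $\mathcal{B}=[-1,1]^N$, $M=1$ and $P=B^{1/(N-D)}$. Since $Z$ is a cone, we
may detect primitive vectors by M\"obius inversion. The resulting sums converge,
because $N-D\geq 3$ by \eqref{eq:n}. Allowing for the sign of $\z$, we obtain
\begin{equation}\label{eq:final}
N(U,B)=\frac{\mathfrak{S}\mathfrak{J}}{2\zeta(N-D)}B+O(B^{1-\delta}).
\end{equation}

It remains to compare this with the prediction of Peyre. We have $N\geq 5R$, and
so $\dim X\geq 3$. The geometric Picard group is therefore generated by the
hyperplane class, and the Brauer group is constant. Hence $\alpha(X)=1/(N-D)$ and
$\beta(X)=1$. Integrating $|\omega|_v$ along the fibres of $\widehat X\to X$, as in
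\cite[\S5]{Pey}, we see from Lemma \ref{lem:local} that the local Tamagawa volumes
are
\[
\tau_\infty=\frac{N-D}{2}\,\sigma_\infty,\qquad
\tau_p=\frac{1-p^{-(N-D)}}{1-p^{-1}}\,\sigma_p.
\]
By weak approximation, Peyre's constant is
\[
c=\frac{\tau_\infty}{N-D}\prod_p(1-p^{-1})\tau_p
=\frac{\mathfrak{S}\mathfrak{J}}{2\zeta(N-D)},
\]
which is the coefficient in \eqref{eq:final}.

\subsection{The corollaries}

Corollary \ref{c:split} is immediate, since $F(\x)-G(\y)$ is non-singular whenever
$F$ and $G$ are.

For Corollary \ref{c:full}, divide the variables into three groups $\x',\mathbf{s},\y$
of sizes $d(d+1)/2$, $k=N-d(d+3)/2$ and $d$. Let $\mathcal{P}$ be spanned by the
monomials that are not divisible by any product $x_i'y_j$. The proportion of
monomials omitted is at most
\[
\frac{d^2(d+1)}{2}\binom{N+d-3}{d-2}\binom{N+d-1}{d}^{-1}
=\frac{d^3(d^2-1)}{2(N+d-1)(N+d-2)}\leq\frac{d^5}{2N^2}.
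\]
Consider those $f\in\mathcal{P}$ for which $f$, $f(\x',\0,\0)$ and $f(\0,\0,\y)$ are
all non-singular. They form an open set, which contains the Fermat form. Such an
$f$ has the shape \eqref{eq:shape}, with $\x=(\x',\mathbf{s})$, $L_j=s_j$ and
\[
F(\x)=f(\x',\mathbf{s},\0),\qquad G(\uu;\y)=f(\0,\uu,\y)-f(\0,\uu,\0).
\]
The system $F,L_1,\dots,L_k$ is non-singular because $f(\x',\0,\0)$ is, and
\eqref{eq:n} holds with equality. Theorem \ref{t:main} therefore applies.

\begin{thebibliography}{99}

\bibitem{Abr} D. Abramovich, A high fibered power of a family of varieties of
general type dominates a variety of general type. \emph{Invent. Math.}
\textbf{128} (1997), 481--494.

\bibitem{AV} D. Abramovich and J.F. Voloch, Lang's conjectures, fibered powers,
and uniformity. \emph{New York J. Math.} \textbf{2} (1996), 20--34.

\bibitem{Birch} B.J. Birch, Forms in many variables. \emph{Proc. Roy. Soc. Ser. A}
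\textbf{265} (1962), 245--263.

\bibitem{Split} T.D. Browning, Rational points on cubic hypersurfaces that split
off a form. \emph{Compos. Math.} \textbf{146} (2010), 853--885.

\bibitem{BHB17} T.D. Browning and D.R. Heath-Brown, Forms in many variables and
differing degrees. \emph{J. Eur. Math. Soc.} \textbf{19} (2017), 357--394.

\bibitem{BHB} T.D. Browning and D.R. Heath-Brown, Density of rational points on a
quadric bundle in $\PP^3\times\PP^3$. \emph{Duke Math. J.} \textbf{169} (2020),
3099--3165.

\bibitem{BP} T.D. Browning and S.M. Prendiville, Improvements in Birch's theorem on
forms in many variables. \emph{J. reine angew. Math.} \textbf{731} (2017), 203--234.

\bibitem{BST} T.D. Browning, E. Sofos and J. Ter\"av\"ainen, Bateman--Horn,
polynomial Chowla and the Hasse principle with probability 1. Preprint, 2022.

\bibitem{CHM} L. Caporaso, J. Harris and B. Mazur, Uniformity of rational points.
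\emph{J. Amer. Math. Soc.} \textbf{10} (1997), 1--35.

\bibitem{CD} S. Chow and R. Dietmann, A linear bound in Waring's problem.
arXiv:2611.29821.

\bibitem{FMT} J. Franke, Y.I. Manin and Y. Tschinkel, Rational points of bounded
height on Fano varieties. \emph{Invent. Math.} \textbf{95} (1989), 421--435.

\bibitem{McK} D. McKinnon, Vojta's conjecture implies the Batyrev--Manin conjecture
for K3 surfaces. \emph{Bull. Lond. Math. Soc.} \textbf{43} (2011), 1111--1118.

\bibitem{OAI} OpenAI, Vojta's conjecture and strong Bombieri--Lang. Preprint,
11 December 2026.

\bibitem{Pey} E. Peyre, Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano.
\emph{Duke Math. J.} \textbf{79} (1995), 101--218.

\bibitem{RM} S.L. Rydin Myerson, Systems of forms in many variables. Preprint, 2017.

\bibitem{SS} A.N. Skorobogatov and E. Sofos, Schinzel Hypothesis on average and
rational points. \emph{Invent. Math.} \textbf{231} (2023), 673--739.

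\bibitem{Zhao} X. Zhao, Points of bounded height on a diagonal cubic bundle with
seven terms. arXiv:2612.27014.

\end{thebibliography}

\end{document}
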